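\documentclass[12pt,draftcls,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mb}[1]{\boldsymbol{#1}}
\newcommand{\sgn}{\mathop{\mathrm{sgn}}}
\newcommand{\NS}{\mathsf{NS}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}

\title{On the Most Predictable Bit under Erasures and the Least Stable Threshold Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A balanced Boolean function of $n$ uniform bits is to be guessed from an observation in which each bit survives with probability $p$ and is otherwise erased. It is proved that, for all $p$ below an absolute constant and for all $n$, the correlation between the function and any guess is less than $(2/\pi)\arcsin\sqrt{p}$, the value approached by majority. No assumption is made on the influences of the bits, and the bound has no error term. The proof uses the Hadamard transform to compare an arbitrary guessing rule with a linear projection of the hypercube. The same expression is then shown to be the exact supremum of the noise sensitivity of linear threshold functions. This proves the dimension-free ``majority is least stable'' conjecture at low noise and determines the optimal constant, $2/\pi$, in Peres's theorem. A separate argument proves that conjecture at noise rate $1/4$. It implies that every linear threshold function has Fourier weight at least $5/9$ on degrees zero and one, which improves the previous bound of $0.5510$.
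\end{abstract}

\section{Introduction}

The question of how well two parties can agree on a random bit from correlated observations, without communicating, goes back to G\'acs and K\"orner \cite{GK} and Witsenhausen \cite{Wit}. Yang \cite{Yang} studied the case in which one party holds $n$ uniform bits and the other sees them through an erasure channel of capacity $p$. For $p\ge 1/2$, O'Donnell and Wright \cite{OW} proved that the best balanced function is a single bit. Whether majority is best for $p<1/2$ is asked in the problem collections \cite{ODopen,Simons}. As $n$ grows, the correlation obtained with majority tends to
\begin{align}\label{Gamma}
\Gamma(p)\triangleq\frac{2}{\pi}\arcsin\sqrt{p}=\frac{1}{\pi}\arccos(1-2p).
\end{align}
Mossel \cite{Mossel} proved that $\Gamma(p)$ is an upper bound up to an error that vanishes with the largest influence of a bit. Ivanisvili and Xie \cite{IX} found a function that beats majority for $n=5$ and $p=0.4$, and they showed that majority is optimal on an interval of small $p$ that depends on $n$. What remains is the dimension-free question: can any balanced function exceed $\Gamma(p)$ for $p<1/2$?

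The expression \eqref{Gamma} also appears in a second problem. Benjamini, Kalai, and Schramm \cite{BKS} conjectured that majority is the linear threshold function (LTF) that is most sensitive to bit flips. This is false for fixed $n$ (see \cite{Jain}), and the revised conjecture \cite{Simons} states that the noise sensitivity of every LTF at noise rate $p\le 1/2$ is at most $\Gamma(p)$. Peres \cite{Peres} proved the upper bound $(\sqrt{2/\pi}+o(1))\sqrt{p}$ as $p\to0$, and left open the factor $\sqrt{\pi/2}$ that separates it from $\Gamma(p)$. In the limit $p\to1/2$, the conjecture predicts that an LTF has Fourier weight at least $2/\pi$ on degrees zero and one. Gotsman and Linial \cite{GL} proved the bound $1/2$, De, Diakonikolas, and Servedio \cite{DDS} raised it by a small constant, and Fang and Wang \cite{FW} recently reached $0.55100929$.

Our approach has a parallel in coded modulation. Agrell and Alvarado \cite{AA} showed that the capacity of a bit-interleaved system at low signal-to-noise ratio depends, to first order, only on the Hadamard coefficients of weight one, so that the optimal constellations are linear projections of a hypercube. An erasure channel of low capacity has the same structure. We use the coefficients of weight one to attach a projection to an arbitrary guessing rule. We then show that the first-order loss relative to a Gaussian projection exceeds everything that the higher orders can gain, uniformly in $n$.

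In this paper, both dimension-free problems are thereby solved for $p\le p_0$, where $p_0>0$ is an absolute constant. In particular, the gap in Peres's theorem is closed. We also prove the sharp bound at $p=1/4$, for odd functions in the first problem and for all LTFs in the second, and deduce the lower bound $5/9$ on the Fourier weight. We do not evaluate $p_0$, and the other values of $p$ in $(p_0,1/2)$ are not settled.

\section{Preliminaries}

\subsection{Notation Convention}

Vectors are written in boldface, and $\|\cdot\|$ is the Euclidean norm. For a random variable $S$, $\|S\|_q\triangleq(\E|S|^q)^{1/q}$. For $T\subseteq\{1,\ldots,n\}$, we write $x_T\triangleq\prod_{i\in T}x_i$. We set $\sgn 0=0$, $u_+=\max\{u,0\}$, $\cl{u}\triangleq\min\{|u|,1\}$, and $\jmath=\sqrt{-1}$. The letters $c$ and $C$ denote positive absolute constants, which may change from line to line.

Let $G$ be a standard Gaussian variable. The odd function
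\begin{align}\label{Psi}
\Psi(u)\triangleq\frac{2}{\pi}\int_0^\infty e^{-t^2/2}\sin(tu)\frac{dt}{t}
\end{align}
satisfies $\Psi(u)=\Pr\{|G|\le u\}$ for $u\ge0$, and $c\cl{u}\le|\Psi(u)|\le|u|$.

\subsection{System Model}

Let $\mb{X}$ be uniform on $\{-1,1\}^n$. The channel output $\mb{Z}$ has $Z_i=X_i$ with probability $p$ and $Z_i=0$ otherwise, where the erasures are independent of each other and of $\mb{X}$. A function $f:\{-1,1\}^n\to\{-1,1\}$ is \emph{balanced} if $\E f(\mb{X})=0$ and \emph{odd} if $f(-\mb{x})=-f(\mb{x})$. It is an LTF if $f(\mb{x})=\sgn(a_0+\mb{a}\cdot\mb{x})$, where the argument never vanishes.

The \emph{predictability} and the \emph{noise sensitivity} of $f$ are
\begin{align*}
\Pi_p(f)\triangleq\E\bigl|\E[f(\mb{X})|\mb{Z}]\bigr|,\qquad
\NS_p(f)\triangleq\Pr\{f(\mb{X})\ne f(\mb{X}-2\mb{Z})\}.
\end{align*}
The best guess of $f(\mb{X})$ from $\mb{Z}$ is correct with probability $(1+\Pi_p(f))/2$. The vector $\mb{X}-2\mb{Z}$ is $\mb{X}$ with each bit flipped with probability $p$. For the majority of an odd number $n$ of bits, the central limit theorem and Sheppard's formula give \cite[Ch.~5]{ODbook}
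\begin{align}\label{Sheppard}
\lim_{n\to\infty}\NS_p(\mathrm{Maj}_n)=\Gamma(p).
\end{align}

\subsection{The Hadamard Transform}

The Hadamard transform of $f$ is $\tilde f(T)\triangleq\E[f(\mb{X})X_T]$, so that $f(\mb{x})=\sum_T\tilde f(T)x_T$. We write $\tilde{\mb{f}}_k$ for the vector of coefficients with $|T|=k$, and use the same convention for other families indexed by sets. For Boolean $f$ \cite[Chs.~1--2]{ODbook},
\begin{align}\label{Parseval}
\sum_k\|\tilde{\mb{f}}_k\|^2=1,\qquad 1-2\NS_p(f)=\sum_k(1-2p)^k\|\tilde{\mb{f}}_k\|^2.
\end{align}

Two classical inequalities will be needed. Bonami's inequality \cite{Bonami}, \cite[Ch.~9]{ODbook} states that a multilinear polynomial $P$ of degree $k$ satisfies
\begin{align}\label{Bon}
\|P(\mb{X})\|_3\le2^{k/2}\|P(\mb{X})\|_2.
\end{align}
Esseen's inequality \cite{Esseen} states that, for any real random variable $S$ and any $u>0$,
\begin{align}\label{Ess}
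\Pr\{|S|\le u\}\le Cu\int_{-1/u}^{1/u}|\E e^{\jmath tS}|\,dt.
\end{align}

\section{Predictability and Noise Sensitivity}

In this section, we reduce the second problem to the first and treat the case $p=1/4$.

\subsection{Relation between the Two Problems}

The following lemma isolates an observation that is implicit in \cite{Peres}.

\begin{lemma}[Reduction to erasures]\label{L.red}
For every LTF $f$, there is an odd LTF $F$ such that $\|\tilde{\mb{F}}_1\|^2=\|\tilde{\mb{f}}_0\|^2+\|\tilde{\mb{f}}_1\|^2$ and, for all $p\le1/2$,
\begin{align*}
\NS_p(f)\le\NS_p(F)\le\Pi_p(F).
\end{align*}
\end{lemma}
\begin{IEEEproof}
Let $F(x_0,\mb{x})=\sgn(a_0x_0+\mb{a}\cdot\mb{x})=\sum_T\tilde f(T)x_0^{|T|+1}x_T$. Each coefficient of even weight moves up by one, and the others stay in place. Together with \eqref{Parseval}, this gives the identity and the first inequality.

Now include the coordinate $0$ in $\mb{a}$, $\mb{X}$, and $\mb{Z}$, and let $\mb{X}'=\mb{X}-2\mb{Z}$. Since $F$ is nondecreasing in $\mb{a}\cdot\mb{x}$,
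\begin{align*}
\ind{F(\mb{X})\ne F(\mb{X}')}=\tfrac12\bigl(F(\mb{X})-F(\mb{X}')\bigr)\sgn(\mb{a}\cdot\mb{Z}).
\end{align*}
The pairs $(\mb{X},\mb{Z})$ and $(\mb{X}',-\mb{Z})$ have the same distribution. Hence $\NS_p(F)=\E[F(\mb{X})\sgn(\mb{a}\cdot\mb{Z})]\le\Pi_p(F)$.
\end{IEEEproof}

\subsection{An Upper Bound for Odd Functions}

Peres's argument partitions the bits at random and observes one whole block. We observe only half of the block. The guessing rule then becomes a tournament, to which Landau's bound on scores \cite{Landau} applies.\footnote{For LTFs, the case $m=2$ below is closely related to Lehmann's two-sample inequality \cite{Lehmann}.}

\begin{theorem}[Tournament bound]\label{T.tour}
Let $m\ge1$ be an integer, and let $U_1,\ldots,U_m$ be independent and uniform on $[-1,1]$. Every odd $f$ satisfies
\begin{align*}
\Pi_{1/(2m)}(f)\le\frac1m\E|U_1+\cdots+U_m|.
\end{align*}
In particular, $\Pi_{1/4}(f)\le1/3=\Gamma(1/4)$.
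\end{theorem}
\begin{IEEEproof}
The optimal guess $h(\mb{z})=\sgn\sum_T\tilde f(T)z_T$ is odd. Assign the coordinates independently and uniformly to $m$ blocks, and let $\mb{X}'$ be an independent copy of $\mb{X}$. Let $\mb{Z}^{(j)}$ equal $(\mb{X}-\mb{X}')/2$ on block $j$ and zero elsewhere. Then $(\mb{X},\mb{Z}^{(j)})$ is distributed as $(\mb{X},\mb{Z})$ with $p=1/(2m)$. If $S_j$ denotes the average of $h(\mb{Z}^{(j)})$ over $\mb{X}'$, then
\begin{align}\label{blocks}
\Pi_p(f)=\frac1m\sum_{j=1}^m\E[f(\mb{X})S_j]\le\frac1m\E|S_1+\cdots+S_m|.
\end{align}

Condition on the partition. The $S_j$ are then independent. Moreover, $h(\mb{Z}^{(j)})$ changes sign when $\mb{X}$ and $\mb{X}'$ are exchanged. Therefore $\E S_j=0$, and for any set $\mathcal{A}$ of probability $a$,
\begin{align*}
\E[S_j\ind{\mb{X}\in\mathcal{A}}]&=\E[h(\mb{Z}^{(j)})\ind{\mb{X}\in\mathcal{A},\,\mb{X}'\notin\mathcal{A}}]\\
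&\le a(1-a)=\E[U_j\ind{U_j>1-2a}].
\end{align*}
The choice $\mathcal{A}=\{S_j>t\}$ gives $\E(S_j-t)_+\le\E(U_j-t)_+$. Since the means agree, $\E|S_j-t|\le\E|U_j-t|$ for every real $t$. We can thus replace $S_j$ by $U_j$ in \eqref{blocks}, one index at a time. Finally, $\E|U_1+U_2|=2/3$.
\end{IEEEproof}

\begin{corollary}[Low-degree weight of LTFs]\label{C.59}
Every LTF $f$ satisfies $\NS_{1/4}(f)\le\Gamma(1/4)$ and
\begin{align*}
\|\tilde{\mb{f}}_0\|^2+\|\tilde{\mb{f}}_1\|^2\ge5/9.
\end{align*}
\end{corollary}
\begin{IEEEproof}
Lemma~\ref{L.red} and Theorem~\ref{T.tour} give $\NS_{1/4}(f)\le\NS_{1/4}(F)\le1/3$. Since $F$ has no coefficients of even weight, \eqref{Parseval} yields
$\frac13\le\frac12\|\tilde{\mb{F}}_1\|^2+\frac18(1-\|\tilde{\mb{F}}_1\|^2)$, which is the second claim.
\end{IEEEproof}

\begin{example}[Numerical values]
For $p=1/4$, $1/6$, and $1/8$, the argument with whole blocks bounds $\NS_p$ by $0.3750$, $0.3125$, and $0.2734$. Theorem~\ref{T.tour} gives $1/3$, $13/48\approx0.2708$, and $7/30\approx0.2333$. The corresponding values of $\Gamma(p)$ are $1/3$, $0.2677$, and $0.2301$.
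\end{example}

\section{Optimal Functions for Low Channel Capacities}\label{Sec.low}

\subsection{The Sharp Bound}

The main result of this paper is the following.

\begin{theorem}[Maximum predictability]\label{T.main}
There are absolute constants $p_0,c_0>0$ such that, for all $0<p\le p_0$, all $n$, and every balanced $f$ of $n$ bits,
\begin{align}\label{main}
\Pi_p(f)\le\Gamma(p)-\frac{c_0\sqrt p}{1+np}.
\end{align}
\end{theorem}

\begin{corollary}[Majority is least stable at low noise]\label{C.main}
For $0<p\le p_0$, with suprema taken over all $n$,
\begin{align*}
\sup_{f\text{ an LTF}}\NS_p(f)=\sup_{f\text{ balanced}}\Pi_p(f)=\Gamma(p).
\end{align*}
In particular, the optimal asymptotic constant in Peres's theorem is $\lim_{p\to0}\Gamma(p)/\sqrt p=2/\pi$.
\end{corollary}
\begin{IEEEproof}
The first supremum is at least $\Gamma(p)$ by \eqref{Sheppard}. It is at most the second by Lemma~\ref{L.red}, and the second is at most $\Gamma(p)$ by Theorem~\ref{T.main}.
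\end{IEEEproof}

The rest of this section proves Theorem~\ref{T.main}. Here and in the appendices, $p$ is smaller than a suitable absolute constant.

\subsection{The Projection of a Guessing Rule}\label{Sec.proj}

Let $\rho\triangleq\sqrt p$ and $\mb{Y}\triangleq\mb{Z}/\rho$. The $Y_i$ are independent and symmetric, with
\begin{align*}
\E|Y_i|=\rho,\qquad\E Y_i^2=1,\qquad\|Y_i\|_3=p^{-1/6},\qquad\E Y_i^4=1/p.
\end{align*}
Let $h=h(\mb{Y})$ be any guessing rule with $|h|\le1$, and put $\tilde h(T)\triangleq\E[hY_T]$. The $Y_T$ are orthonormal, so $\sum_T\tilde h(T)^2\le1$. Since $\E[X_T|\mb{Z}]=\rho^{|T|}Y_T$,
\begin{align}\label{g}
g\triangleq\E[h|\mb{X}]-\E h=\sum_{T\ne\emptyset}\rho^{|T|}\tilde h(T)X_T.
\end{align}
If $f$ is balanced and $h=\sgn\E[f(\mb{X})|\mb{Z}]$, then $\Pi_p(f)=\E[f(\mb{X})g]\le\E|g|$. It is therefore enough to bound $\E|g|$ by the right-hand side of \eqref{main}.

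If $\|\tilde{\mb{h}}_1\|<1/2$, then $\E|g|\le\|g\|_2\le\rho/2+\rho^2$. The bound follows in this case, because $\Gamma(p)\ge2\rho/\pi$. We assume from now on that $\|\tilde{\mb{h}}_1\|\ge1/2$, and define
\begin{align*}
\mb{w}\triangleq\tilde{\mb{h}}_1/\|\tilde{\mb{h}}_1\|,\qquad L\triangleq\mb{w}\cdot\mb{X},\qquad M\triangleq\mb{w}\cdot\mb{Y}.
\end{align*}
The first-order term of \eqref{g} is a multiple of the projection $L$ of the hypercube. Since $|\tilde h(\{i\})|\le\E|Y_i|$, its weights are automatically small:
\begin{align}\label{wsmall}
|w_i|\le2\rho.
\end{align}
We also define
\begin{align*}
\kappa\triangleq\sum_iw_i^4,\qquad\eps\triangleq\kappa/p,\qquad d\triangleq\E\bigl[|h-\sgn M|\,\cl{M}\bigr],\qquad\eta\triangleq\sqrt{\eps+d}.
\end{align*}
Here $\eps$ measures how far $M$ is from being Gaussian, and $d$ measures how far $h$ is from $\sgn M$. Measuring a function against a nearby halfspace is familiar from the stability theory of Borell's inequality \cite{MN,Eldan}, although no result of that theory is used here. We will find a loss of order $p^{1/2}\eta^2$ and a gain of order at most $p^{2/3}\eta^2$.

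\subsection{Three Estimates}

The sum $L$ may be concentrated near a lattice, so the sign function must be smoothed. Fix a smooth even function $\chi:\mathbb{R}\to[0,1]$ that is supported in $[-1,1]$ and has $\chi(0)=1$. For $s>0$, let
\begin{align}\label{theta}
\theta_s(u)\triangleq\frac2\pi\int_0^\infty\chi(st)\sin(tu)\frac{dt}{t}=\theta_1(u/s).
\end{align}
The function $\theta_1$ is odd, and its derivative is a Schwartz function with integral $2$. Hence
\begin{align}\label{thetab}
|\sgn u-\theta_s(u)|\le\frac{Cs^3}{(|u|+s)^3}.
\end{align}
We also note that $|1-\chi(t)|\le C\min\{|t|,t^2\}$.

The first lemma says that a polynomial of low degree cannot concentrate near a hyperplane. It will be applied to both $\mb{X}$ and $\mb{Y}$.

\begin{lemma}[Polynomials near a hyperplane]\label{L.slab}
Let $W_1,\ldots,W_n$ be independent, identically distributed, and symmetric, with $\E W_1^2=1$. Let $S=\mb{w}\cdot\mb{W}$ and $s\ge(\kappa\,\E W_1^4)^{1/2}$. Then $\Pr\{\cl{S}\le s\}\le Cs$, and every multilinear polynomial $P=P(\mb{W})$ with homogeneous parts $P_k$ satisfies
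\begin{align}\label{slab}
\E\frac{|P|^3}{(\cl{S}+s)^2}\le\frac Cs\Bigl(\sum_{k\ge0}(3\|W_1\|_3)^k\|P_k\|_2\Bigr)^3.
\end{align}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{A.slab}.
\end{IEEEproof}

We will combine \eqref{slab} with H\"older's inequality in the following form. If $|R|\le C$, then for any random variable $Q$,
\begin{align}\label{Holder}
\E|RQ|\le C\Bigl(\E\bigl[|R|(\cl{S}+s)\bigr]\Bigr)^{2/3}\Bigl(\E\frac{|Q|^3}{(\cl{S}+s)^2}\Bigr)^{1/3}.
\end{align}

\begin{lemma}[First-order loss]\label{L.loss}
$\E[\theta_{\sqrt\kappa}(L)\,h]\le\Gamma(p)-c\rho\eta^2$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{A.loss}.
\end{IEEEproof}

The last lemma says that $g$ is close to an increasing odd function of $L$. Let $\alpha\triangleq\sqrt{p/(1-p)}$ and $\psi(u)\triangleq\Psi(\alpha u)$.

\begin{lemma}[Higher-order terms]\label{L.shape}
There is a $\lambda\in[1/2,2]$ such that $\Delta\triangleq g-\lambda\psi(L)$ satisfies
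\begin{align}\label{shape}
\E\frac{|\Delta|^3}{(\cl{L}+\eta)^2}\le Cp^2\eta^2.
\end{align}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{A.shape}.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{T.main}}

Write $\theta=\theta_{\sqrt\kappa}(L)$. Since $g=\lambda\psi(L)+\Delta$ and $\psi(L)$ has the sign of $L$,
\begin{align*}
|g|-\theta g\le2\bigl(|\Delta|-\lambda|\psi(L)|\bigr)_++|\sgn L-\theta|\bigl(\lambda|\psi(L)|+|\Delta|\bigr).
\end{align*}
We have $c\rho\cl{L}\le\lambda|\psi(L)|\le C\rho|L|$. On the event $\cl{L}>\eta$, we bound the first term using $(a-b)_+\le a^3/b^2$. This gives
\begin{align}\label{three}
|g|-\theta g\le\frac{C|\Delta|^3}{p(\cl{L}+\eta)^2}+R|\Delta|+C\rho|L|\,|\sgn L-\theta|,
\end{align}
where $R\triangleq2\cdot\ind{\cl{L}\le\eta}+|\sgn L-\theta|$. The three terms are estimated as follows.
\begin{itemize}
\item By \eqref{shape}, the first has expectation at most $Cp\eta^2$.
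\item Since $\sqrt\kappa\le\eta$, \eqref{thetab} gives $R\le C\eta^3(\cl{L}+\eta)^{-3}$. Thus $\E[R(\cl{L}+\eta)]\le C\eta^2$, by \eqref{slab} with $P=1$. It follows from \eqref{Holder} and \eqref{shape} that $\E[R|\Delta|]\le Cp^{2/3}\eta^2$.
\item By \eqref{thetab}, the third is at most $C\rho\kappa^{3/2}(\cl{L}+\sqrt\kappa)^{-2}$. By \eqref{slab} with $P=1$ and $s=\sqrt\kappa$, its expectation is at most $C\rho\kappa\le Cp^{3/2}\eta^2$.
\end{itemize}
Since $\E\theta=0$, we have $\E[\theta g]=\E[\theta h]$. Lemma~\ref{L.loss} and \eqref{three} now yield
\begin{align*}
\E|g|\le\Gamma(p)-\bigl(cp^{1/2}-Cp^{2/3}\bigr)\eta^2.
\end{align*}
For small $p$, the factor in parentheses is at least $c\sqrt p/2$. Finally, $\kappa\ge1/n$ gives $\eta^2\ge1/(np)$, which proves \eqref{main}.\hfill$\blacksquare$

\section{Conclusions}

We determined the largest possible predictability of a balanced bit over an erasure channel of small capacity, and the largest possible noise sensitivity of a linear threshold function at low noise. Both equal $(2/\pi)\arcsin\sqrt p$, on an interval of $p$ that does not depend on the number of bits. The Hadamard coefficients of weight one define a projection of the hypercube. Erasures make this projection strictly worse than a Gaussian one, by more than the remaining coefficients can recover.

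A tournament argument gave the sharp bound at $p=1/4$ for odd functions and for LTFs, and with it the bound $5/9$ on the low-degree weight. By Lemma~\ref{L.red}, a proof that $\Pi_p(f)\le\Gamma(p)$ for all odd $f$ and all $p\le1/2$ would establish the entire ``majority is least stable'' conjecture, including the value $2/\pi$ for that weight. This remains open.

\appendices

\section{Proof of Lemma~\ref{L.slab}}\label{A.slab}

Let $\mu=\E W_1^4\ge1$ and $\varphi_i(t)=\E\cos(tw_iW_i)$. The difference of two independent copies of $W_i$ has second moment $2$ and fourth moment $2\mu+6\le8\mu$. Hence, for $|t|\le1/s$,
\begin{align*}
\sum_i\bigl(1-\varphi_i(t)^2\bigr)\ge t^2-\mu\kappa t^4/3\ge2t^2/3.
\end{align*}
Obtain $\mb{W}'$ from $\mb{W}$ by resampling each coordinate independently with probability $1/2$. The pair $(\mb{W},\mb{W}')$ is exchangeable. Therefore, for $|t|\le1/s$,
\begin{align*}
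\bigl|\E[e^{\jmath tS}|\mb{W}']\bigr|\le\prod_i\frac{1+|\varphi_i(t)|}{2}\le\exp\Bigl(-\frac14\sum_i\bigl(1-\varphi_i(t)^2\bigr)\Bigr)\le e^{-t^2/6}.
\end{align*}
By \eqref{Ess}, $\Pr\{\cl{S}\le u\,|\,\mb{W}'\}\le Cu$ for all $u\ge s$; the case $u\ge1$ is trivial. This proves the first claim. It also gives
\begin{align*}
\E\bigl[(\cl{S}+s)^{-2}\,\big|\,\mb{W}'\bigr]=\int_s^\infty\frac{2}{u^3}\Pr\{\cl{S}+s\le u\,|\,\mb{W}'\}\,du\le\frac Cs.
\end{align*}

Let $Q=\sum_k2^kP_k$, so that $P(\mb{W})=\E[Q(\mb{W}')|\mb{W}]$. By Jensen's inequality,
\begin{align*}
\E\frac{|P(\mb{W})|^3}{(\cl{S}+s)^2}\le\E\frac{|Q(\mb{W}')|^3}{(\cl{S}+s)^2}\le\frac Cs\|Q\|_3^3.
\end{align*}
Write $P_k=\sum_{|T|=k}a_TW_T$. We apply \eqref{Bon} conditionally on the magnitudes $|W_i|$, and then Minkowski's inequality, to obtain
\begin{align*}
\|P_k\|_3^2\le2^k\Bigl\|\sum_{|T|=k}a_T^2W_T^2\Bigr\|_{3/2}\le2^k\|W_1\|_3^{2k}\|P_k\|_2^2.
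\end{align*}
Since $2\sqrt2<3$, \eqref{slab} follows.

\section{Proof of Lemma~\ref{L.loss}}\label{A.loss}

\subsection{The Characteristic Function of $M$}

For $t\ge0$, let $u_i=tw_i/\rho$ and $q_i=1-\cos u_i$. Then $\varphi(t)\triangleq\E e^{\jmath tM}=\prod_i(1-pq_i)$, $p\sum_iu_i^2=t^2$, and $p\sum_iu_i^4=\eps t^4$. We have
\begin{align*}
u_i^2/2\ge2\arcsin^2\sqrt{q_i/2}\ge q_i+q_i^2/6.
\end{align*}
For $p\le1/12$, it follows that
\begin{align}\label{logphi}
\ln(1-pq_i)\ge-pq_i-p^2q_i^2\ge-pu_i^2/2+pq_i^2/12.
\end{align}
In the other direction, $\ln(1-pq_i)\le-p(u_i^2/2-u_i^4/24)$. Thus, for all $t\ge0$,
\begin{align}\label{phi}
e^{-t^2/2}\le\varphi(t)\le e^{-t^2/2+\eps t^4/24}.
\end{align}
If $t\le1/2$, then $|u_i|\le1$ by \eqref{wsmall}, so $q_i\ge u_i^2/3$. In this case \eqref{logphi} gives
\begin{align}\label{phigain}
\varphi(t)-e^{-t^2/2}\ge c\eps,\qquad1/4\le t\le1/2.
\end{align}

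\subsection{Comparison with a Gaussian Variable}

We use a Fourier representation of the kind found in P\'olya's criterion \cite{Polya} and in Haagerup's proof of the Khintchine inequality \cite{Haagerup}. Since
\begin{align*}
\psi(|u|)&=\int_0^\infty\min\{|u|,r\}\,(-\psi''(r))\,dr,\\
\min\{|u|,r\}&=\frac2\pi\int_0^\infty(1-\cos tu)(1-\cos tr)\frac{dt}{t^2},
\end{align*}
we have $\psi(|u|)=\int_0^\infty(1-\cos tu)\,\omega(t)\,dt$, where
\begin{align*}
\omega(t)=\Bigl(\frac2\pi\Bigr)^{3/2}\frac{\alpha}{t^2}\int_0^\infty\bigl(1-\cos(tr/\alpha)\bigr)re^{-r^2/2}\,dr\ge0.
\end{align*}
The last integral is a positive continuous function of $t/\alpha>0$ that tends to $1$ at infinity. Hence $\omega(t)\ge c\rho$ on $[1/4,1/2]$. Moreover, $\E\psi(|G|)=(2/\pi)\arctan\alpha=\Gamma(p)$. By \eqref{phi} and \eqref{phigain},
\begin{align}\label{polya}
\Gamma(p)-\E\psi(|M|)=\int_0^\infty\bigl(\varphi(t)-e^{-t^2/2}\bigr)\omega(t)\,dt\ge c\rho\eps.
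\end{align}

\subsection{Averaging over the Erased Bits}

Let $B=\mb{w}\cdot\mb{Z}=\rho M$ and $V=\sum_iw_i^2Z_i^2$. Then $\E|B|\le\rho$, $\E V=p$, and $\E(V-p)^2\le p\kappa$. In particular, $\Pr\{V>1/2\}\le Cp\kappa$. From \eqref{theta},
\begin{align*}
K\triangleq\E[\theta_{\sqrt\kappa}(L)|\mb{Z}]=\frac2\pi\int_0^\infty\chi(\sqrt\kappa\,t)\sin(tB)\prod_{i:Z_i=0}\cos(tw_i)\,\frac{dt}t.
\end{align*}
Suppose that $V\le1/2$ and $\kappa t^2\le1$. Then
\begin{align*}
\sum_{i:Z_i=0}\sin^2(tw_i)\ge(1-V)t^2-\kappa t^4/3\ge t^2/6.
\end{align*}
For all real $u$, both $|\cos u|$ and $e^{-u^2/2}$ are at most $e^{-(\sin^2u)/2}$, and $|\cos u-e^{-u^2/2}|\le u^4/8$. Replacing one factor at a time therefore gives
\begin{align*}
\Bigl|\prod_{i:Z_i=0}\cos(tw_i)-e^{-(1-V)t^2/2}\Bigr|\le C\kappa t^4e^{-t^2/12}.
\end{align*}
Using \eqref{Psi}, $|\sin(tB)|\le t|B|$, and $|1-\chi(\sqrt\kappa\,t)|\le C\kappa t^2$, we conclude that
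\begin{align*}
|K-K_0|\le C\kappa|B|\quad\text{on }\{V\le1/2\},\qquad K_0\triangleq\Psi\bigl(B/\sqrt{1-V}\bigr).
\end{align*}
On this event, $K_0$ has the sign of $M$ and $|K_0|\ge c\rho\cl{M}$. Since $|h|\le1$, we have $K_0h=|K_0|-|K_0|\,|h-\sgn M|$. On the complementary event, we use $|K|\le C$. Altogether,
\begin{align}\label{Kh}
\E[\theta_{\sqrt\kappa}(L)h]=\E[Kh]\le\E\bigl[|K_0|\ind{V\le1/2}\bigr]-c\rho d+C\rho\kappa.
\end{align}

\subsection{Removing the Random Variance}

Let $\Xi(u)$ be the derivative of $\Psi(|u|/\sqrt{1-v})$ with respect to $v$ at $v=p$, i.e.,
\begin{align*}
\Xi(u)=\frac{|u|\,e^{-u^2/(2(1-p))}}{\sqrt{2\pi}\,(1-p)^{3/2}}.
\end{align*}
The second derivative with respect to $v$ is bounded, uniformly in $u$ and in $v\in[0,1/2]$. Hence
\begin{align}\label{taylor}
|K_0|\ind{V\le1/2}\le\psi(|M|)+(V-p)\Xi(B)+C(V-p)^2.
\end{align}
This also holds for $V>1/2$, where the right-hand side is nonnegative.

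Let $B_i=B-w_iZ_i$. Conditioning on $Z_i$ gives
\begin{align*}
\E[(V-p)\Xi(B)]=p(1-p)\sum_iw_i^2\,\E\Bigl[\frac{\Xi(B_i+w_i)+\Xi(B_i-w_i)}2-\Xi(B_i)\Bigr].
\end{align*}
The function $\Xi$ is Lipschitz and has a bounded second derivative away from zero. The expression in brackets is therefore at most $Cw_i^2+C|w_i|\ind{|B_i|\le|w_i|}$. By Lemma~\ref{L.slab} with $\mb{W}=\mb{Y}$ and $s=|w_i|/\rho+\sqrt\eps$,
\begin{align*}
(1-p)\Pr\{|B_i|\le|w_i|\}\le\Pr\{|B|\le|w_i|\}\le C(|w_i|+\sqrt\kappa)/\rho.
\end{align*}
Since $\sum_i|w_i|^3\le\sqrt\kappa$, we obtain $\E[(V-p)\Xi(B)]\le C\rho\kappa$. Combining this with \eqref{polya}, \eqref{Kh}, and \eqref{taylor} yields
\begin{align*}
\E[\theta_{\sqrt\kappa}(L)h]\le\Gamma(p)-c\rho(\eps+d)+C\rho\kappa.
\end{align*}
The lemma follows, because $\kappa=p\eps$ and $p$ is small.

\section{Proof of Lemma~\ref{L.shape}}\label{A.shape}

\subsection{The Hadamard Coefficients of $h$}

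For $|T|=k\ge1$, define the reference coefficients
\begin{align*}
v(T)\triangleq\frac2\pi\,\mathrm{Im}(\jmath^k)\int_0^\infty e^{-t^2/2}\,t^kw_T\,\frac{dt}t.
\end{align*}
In particular, $\mb{v}_1=\sqrt{2/\pi}\,\mb{w}$. We will prove that
\begin{align}\label{coef}
\|\tilde{\mb{h}}_k-\mb{v}_k\|\le(Cp^{-1/6})^k\eta,\qquad k\ge1.
\end{align}

Two elementary facts are used. First, if $\|\mb{a}\|,\|\mb{b}\|\le r$, then comparison with the tensor powers $\mb{a}^{\otimes k}$ and $\mb{b}^{\otimes k}$ gives
\begin{align}\label{tensor}
\sum_{|T|=k}a_T^2\le\frac{r^{2k}}{k!},\qquad\sum_{|T|=k}(a_T-b_T)^2\le\frac{k^2r^{2k-2}\|\mb{a}-\mb{b}\|^2}{k!}.
\end{align}
Second, the inequality $t^{k-1}\le\sqrt{3^kk!}\,e^{t^2/6}$ gives
\begin{align}\label{moment}
\frac1{\sqrt{k!}}\int_0^\infty t^{k-1}(1+t^3)e^{-t^2/3}\,dt\le C^k.
\end{align}
Together, they show that $\|\mb{v}_k\|\le C^k$.

We split $h=\theta_\eta(M)+R$ and begin with the remainder $R$. By Lemma~\ref{L.slab} with $\mb{W}=\mb{Y}$ and $s=\eta$, and by \eqref{thetab},
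\begin{align*}
\E\bigl[|h-\sgn M|(\cl{M}+\eta)\bigr]&\le2d+2\eta\Pr\{\cl{M}\le\eta\}\le C\eta^2,\\
\E\bigl[|\sgn M-\theta_\eta(M)|(\cl{M}+\eta)\bigr]&\le C\eta^3\,\E(\cl{M}+\eta)^{-2}\le C\eta^2.
\end{align*}
Thus \eqref{slab} and \eqref{Holder} give $\E|RP|\le C\eta(3p^{-1/6})^k\|P\|_2$ for every homogeneous multilinear $P(\mb{Y})$ of degree $k$. The choice $P=\sum_{|T|=k}\E[RY_T]Y_T$ shows that
\begin{align}\label{Rcoef}
\Bigl(\sum_{|T|=k}\E[RY_T]^2\Bigr)^{1/2}\le C\eta(3p^{-1/6})^k.
\end{align}

For the smooth part, we use $u_i$, $q_i$, and $\varphi$ from Appendix~\ref{A.loss}, and put $\sigma_i(t)=\rho\sin(u_i)/(1-pq_i)$. By independence, $\E[e^{\jmath tM}Y_T]=\jmath^k\varphi(t)\sigma_T(t)$. Therefore
\begin{align}\label{diff}
\E[\theta_\eta(M)Y_T]-v(T)=\frac2\pi\,\mathrm{Im}(\jmath^k)\int_0^\infty\Bigl(\chi(\eta t)\varphi(t)\sigma_T(t)-e^{-t^2/2}t^kw_T\Bigr)\frac{dt}t.
\end{align}
The inequalities $1-pq_i\ge1/2$, $|\sin u_i-u_i|\le u_i^2$, and $q_i\le|u_i|$ give $|\sigma_i|\le2t|w_i|$ and $|\sigma_i-tw_i|\le4\rho u_i^2$. Hence
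\begin{align*}
\|\mb{\sigma}\|\le2t,\qquad\|\mb{\sigma}-t\mb{w}\|\le4t^2\sqrt\eps\le4t^2\eta.
\end{align*}
On the support of $\chi(\eta t)$, we have $\eps t^2\le\eta t\le1$. It then follows from \eqref{phi} and $|1-\chi(\eta t)|\le C\eta t$ that, for all $t\ge0$,
\begin{align*}
\chi(\eta t)\varphi(t)\le e^{-t^2/3},\qquad\bigl|\chi(\eta t)\varphi(t)-e^{-t^2/2}\bigr|\le C\eta(t+t^3)e^{-t^2/3}.
\end{align*}
By \eqref{tensor}, the integrand in \eqref{diff}, including the factor $1/t$ and viewed as a vector indexed by the sets of size $k$, has norm at most $C^k\eta\,t^{k-1}(1+t^3)e^{-t^2/3}/\sqrt{k!}$. By \eqref{moment}, the vector \eqref{diff} has norm at most $C^k\eta$. Together with \eqref{Rcoef}, this proves \eqref{coef}.

\subsection{The Inverse Transform}

The function that corresponds to the reference coefficients is
\begin{align*}
g_*\triangleq\sum_{T\ne\emptyset}\rho^{|T|}v(T)X_T=\frac2\pi\int_0^\infty e^{-t^2/2}\,\mathrm{Im}\prod_i(1+\jmath\rho tw_iX_i)\,\frac{dt}t.
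\end{align*}
The modulus of the product is $\prod_i(1+pt^2w_i^2)^{1/2}$, which lies between $e^{pt^2/2}(1-p^2t^4\kappa/4)$ and $e^{pt^2/2}$. Its argument is $\sum_iX_i\arctan(\rho tw_i)$, which differs from $\rho tL$ by at most $\rho^3t^3\sqrt\kappa/3$. On the other hand, by \eqref{Psi},
\begin{align*}
\psi(L)=\frac2\pi\int_0^\infty e^{-(1-p)t^2/2}\sin(\rho tL)\,\frac{dt}t.
\end{align*}
Hence, at every point of the hypercube,
\begin{align}\label{gstar}
|g_*-\psi(L)|\le C\rho^3\sqrt\kappa\le Cp^{2/3}\eta.
\end{align}

Let $\lambda=\sqrt{\pi/2}\,\|\tilde{\mb{h}}_1\|$, which lies in $[1/2,2]$. Then $\tilde{\mb{h}}_1=\lambda\mb{v}_1$, and \eqref{coef} with $k=1$ gives $|\lambda-1|\le Cp^{-1/6}\eta$. By \eqref{g}, the polynomial $P=g-\lambda g_*$ in $\mb{X}$ has no terms of degree zero or one. For $k\ge2$, \eqref{coef} gives
\begin{align*}
\|P_k\|_2=\rho^k\|\tilde{\mb{h}}_k-\lambda\mb{v}_k\|\le(Cp^{1/3})^k\eta.
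\end{align*}
For small $p$, we thus have $\sum_k3^k\|P_k\|_2\le Cp^{2/3}\eta$. By \eqref{gstar}, $|\Delta|\le|P|+Cp^{2/3}\eta$. Applying \eqref{slab} with $\mb{W}=\mb{X}$ and $s=\eta$, once to $P$ and once to a constant, proves \eqref{shape}.

\end{document}
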